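\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On the sharp form of the Faudree--Lehel bound for general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{irregularity strength} $s(G)$ of a graph $G$ is the smallest $k$ for which the edges can be weighted by $1,\dots,k$ so that no two vertices have the same weighted degree. Let $G$ have $n$ vertices, minimum degree $\delta\ge1$ and no isolated edge. The generalized Faudree--Lehel Conjecture, $s(G)\le n/\delta+C$, was proved asymptotically by Przyby{\l}o and Wei, and recently in full by Deng, with an unspecified constant $C$. We prove that $s(G)\le\lceil n/\delta\rceil+2$ for all $\delta$, as soon as $n$ exceeds an absolute constant. Infinitely many graphs attain this bound. If $\delta$ lies between a fixed power of $\ln n$ and $n^{0.499}$, we show that $s(G)\le\lceil n/\delta\rceil+1$, and we determine the irregularity strength of every regular graph in this range exactly.
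\end{abstract}

\section{Introduction}
Let $G$ be a simple graph with $n$ vertices, minimum degree $\delta\ge1$ and no isolated edge. A weighting $f:E(G)\to\{1,\dots,k\}$ is \emph{irregular} if the sums $\sum_{e\ni v}f(e)$, $v\in V(G)$, are all different. The smallest $k$ admitting such a weighting is the \emph{irregularity strength} $s(G)$, introduced by Chartrand et al.~\cite{CJLORS}. Nierhoff~\cite{Nie} proved that $s(G)\le n-1$ whenever $n\ge4$. If $G$ is $d$-regular, then all sums lie in $[d,kd]$, and so
\begin{equation}\label{eq:lower}
s(G)\ge\left\lceil\frac{n-1}{d}\right\rceil+1 .
\end{equation}
Faudree and Lehel~\cite{FL} conjectured in 1987 that $s(G)\le n/d+C$ for an absolute constant $C$. The generalized conjecture asks the same of all graphs, with $\delta$ in place of $d$.

Bounds linear in $n/\delta$ were obtained in various ranges by Frieze, Gould, Karo\'nski and Pfender~\cite{FGKP} and by Cuckler and Lazebnik~\cite{CL}, and in general by Przyby{\l}o~\cite{Plin}. Kalkowski, Karo\'nski and Pfender~\cite{KKP} reached $6\lceil n/\delta\rceil$. The correct leading term was found by Przyby{\l}o~\cite{Pasy} for regular graphs of non-extreme degree, and later for all graphs.

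\begin{theorem}[Przyby{\l}o and Wei~\cite{PW}]\label{thm:PW}
For each $\eps\in(0,0.25)$ there are $C_1,C_2$ such that $s(G)\le\frac n\delta\left(1+\frac{C_1}{\delta^{\eps}}\right)+C_2$ for all $G$.
\end{theorem}

The conjecture itself has just been settled.

\begin{theorem}[Deng~\cite{Deng}]\label{thm:Deng}
There is an absolute constant $C$ such that $s(G)\le n/\delta+C$ for all $G$.
\end{theorem}

Deng also gives sharp bounds for several classes of graphs, but no numerical value of $C$. For dense graphs, Przyby{\l}o~\cite{Pdense} had shown that $s(G)\le k$ for fixed $k\ge3$ when $\delta\ge(\frac1{k-1}+o(1))n$. Our main result is a sharp bound that holds for all large graphs, whatever their degrees.

\begin{theorem}\label{thm:main}
There is $n_0$ such that every graph $G$ with $n\ge n_0$ vertices, minimum degree $\delta\ge1$ and no isolated edge satisfies
\[s(G)\le\left\lceil\frac n\delta\right\rceil+2 .\]
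\end{theorem}

The constant $2$ cannot be lowered, for sparse or for dense graphs. In a disjoint union of triangles, the three weights on each triangle must differ. All sums then lie in $[3,2k-1]$, which forces $s(G)\ge n/2+2$ for even $n$. Also, $s(K_{m,m})=4$ for odd $m\ge3$, by a theorem of Gy\'arf\'as~\cite{Gy}. Together with Nierhoff's bound for $n<n_0$, Theorem~\ref{thm:main} implies Theorems~\ref{thm:PW} and~\ref{thm:Deng}. Its proof uses neither of them, although it borrows constructions from~\cite{Deng}; see Section~\ref{sec:idea}.

Unless $\delta$ is very small, we can say more.

\begin{theorem}\label{thm:large}
There are $C_0,n_0$ such that every graph $G$ with $n\ge n_0$ and $\delta\ge\ln^{C_0}n$ satisfies
\[s(G)\le\begin{cases}\lceil n/\delta\rceil+1&\text{if }\delta\le n^{0.499},\\
\lceil n/\delta+\delta^{-0.001}\rceil+1&\text{otherwise.}\end{cases}\]
\end{theorem}

For regular graphs in the first range, parity is the only obstacle to equality in~\eqref{eq:lower}.

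\begin{theorem}\label{thm:exact}
There are $C_0,n_0$ such that every $d$-regular graph $G$ with $n\ge n_0$ and $\ln^{C_0}n\le d\le n^{0.499}$ satisfies
\[s(G)=\begin{cases}(n-1)/d+1&\text{if }d\mid n-1\text{ and }n\equiv0,1\pmod 4,\\
\lceil n/d\rceil+1&\text{otherwise.}\end{cases}\]
\end{theorem}

\section{Tools and Notation}
We write $L=\ln n$, and $d_v$ for the degree of $v$ in $G$. Throughout, $n$ is sufficiently large and implied constants are absolute. ``With high probability'' means with probability $1-o(1)$. The Chernoff Bound is used in the form $\Pr(|Y-\ee Y|>t)\le2\exp(-t^2/(3\max(\ee Y,t)))$, where $Y$ is a sum of independent $[0,1]$-valued variables. The next bound follows from Finner's generalized H\"older inequality~\cite{Fin} and Hoeffding's lemma.

\begin{lemma}\label{lem:read}
Let $Y$ be a sum of at most $n$ functions of independent random variables. Suppose each function takes values in an interval of length $a$, and each variable affects at most $r$ functions. Then $\Pr(|Y-\ee Y|>t)\le2\exp(-2t^2/(rna^2))$.
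\end{lemma}

The first part of the next lemma is a case of the Beck--Fiala theorem~\cite{BF}, cf.~\cite{AW}. The second part follows from total unimodularity.

\begin{lemma}\label{lem:round}
Real edge weights can each be rounded up or down so that every vertex sum changes by at most $2$. In a bipartite graph we can ensure in addition that integral sums do not change.
\end{lemma}

In a bipartite graph we give the two sides signs $\sgn(v)=\pm1$. Let $\partial U$ be the number of edges leaving a vertex set $U$. The max-flow min-cut theorem gives the following.

\begin{lemma}\label{lem:flow}
Let $U_0$ be a set of vertices of a bipartite graph, and let $z:U_0\to\mathbb R$. If $|\sum_{v\in U}\sgn(v)z_v|\le\lambda\,\partial U$ for all $U\subseteq U_0$, then some edge weighting with values in $[-\lambda,\lambda]$ has sum $z_v$ at every $v\in U_0$.
\end{lemma}

We also need the bipartite matching theorem of Delcourt and Postle, in the special case with no forbidden configurations.

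\begin{lemma}[\cite{DP}]\label{lem:DP}
There is $\alpha>0$ such that the following holds for all large $D$. Consider a $10$-uniform hypergraph on a disjoint union $P\cup Q$, in which every edge has exactly one vertex in $P$. Suppose that the degrees in $P$ are at least $(1+D^{-\alpha})D$, the degrees in $Q$ are at most $D$, and all codegrees are at most $D^{0.995}$. Then some matching covers $P$.
\end{lemma}

The following is a version of the standard expander decomposition.

\begin{lemma}\label{lem:clusters}
Let $0<\eta<1$, let $F$ be a graph with at most $n$ vertices, none of them isolated, and put $\vol U=\sum_{v\in U}\deg_F(v)$. There are disjoint nonempty vertex sets, called \emph{clusters}, such that:
\begin{enumerate}
\item[(a)] $\partial C\le\eta\vol C$ for every cluster $C$;
\item[(b)] $e_F(U,C\setminus U)\ge\frac{\eta}{12L}\min(\vol U,\vol(C\setminus U))$ for every cluster $C$ and every $U\subseteq C$;
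\item[(c)] $\partial U\ge\frac\eta2\vol U$ for every set $U$ disjoint from all clusters.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a maximal family satisfying (a) and (b), and suppose $U$ violates (c). Split $U$ repeatedly along cuts violating (b) until every part satisfies (b). A vertex falls on the side of smaller volume at most $3L$ times, so at most $\frac\eta4\vol U$ edges are cut. The boundaries of the parts thus add up to less than $\eta\vol U$. Hence some part satisfies (a), contrary to maximality.
\end{proof}

Our last tool pushes linear fluctuations below $\sqrt n$ at a moderate cost in probability.

\begin{lemma}\label{lem:ball}
Let $\xi_1,\dots,\xi_n$ be independent. Call $\sum_if_i(\xi_i)$ \emph{linear} if $\ee f_i(\xi_i)=0$ and $|f_i|\le L^6$ for all $i$. Let $k=\lceil n^{0.01}\rceil$, let $S_1,\dots,S_k$ be linear, and let $\mathcal S$ be a family of at most $n^3$ linear variables of variance at most $n^{0.992}$. With probability at least $n^{-2k}$, all $S_j$ and all $S\in\mathcal S$ have absolute value at most $Ln^{0.496}$.
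\end{lemma}
\begin{proof}
Let $\zeta\in\mathbb R^k$ have independent centered Gaussian coordinates of variance $n^{-0.9}$. Put $Z_\zeta=\sum\zeta_jS_j$ and
\[g=\exp\Big(-\tfrac12n^{-0.9}\sum S_j^2\Big)=\ee_\zeta e^{iZ_\zeta}.\]
Call $\zeta$ \emph{short} if $\|\zeta\|_1\le n^{-0.4}$. This fails with probability at most $\exp(-n^{0.07})$. For short $\zeta$, real $|\lambda|\le n^{-0.4}$ and $S\in\mathcal S$, expanding each of the $n$ independent factors to second order gives
\[\ee e^{iZ_\zeta+\lambda S}=\exp\Big(\tfrac12\ee(iZ_\zeta+\lambda S)^2+O(L^{18}n^{-0.2})\Big).\]
Let $a=\ee_\zeta[\one_{\text{short}}\,e^{-\Var Z_\zeta/2}]$. The event $\|\zeta\|_\infty\le1/n$ shows that $a\ge n^{-k}$. Consequently
\[\ee g=(1+o(1))a,\qquad \ee[ge^{\lambda S}]\le2a\exp(\lambda^2n^{0.992}/2).\]
Consider the probability measure with density $g/\ee g\le2n^k$. Taking $\lambda=\pm Ln^{-0.496}$, we see that it gives the event $|S|>Ln^{0.496}$ probability $O(e^{-L^2/2})$. It gives the event $\max|S_j|>n^{0.46}$ probability at most $2n^k\exp(-n^{0.02}/2)=o(1)$. The desired event therefore has probability at least $1/2$ under this measure, and at least $n^{-k}/4$ under the original one.
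\end{proof}

\section{Proof Idea, Links and Obstacles}\label{sec:idea}
Give the vertices independent uniform labels in $[0,1]$, and call an edge high if the labels at its ends add up to more than $1$. This model comes from~\cite{FGKP} and underlies~\cite{AW,Deng,Pasy,PW}. The number of high edges at $v$ is uniform on $\{0,\dots,d_v\}$. The obstacle to a sharp bound is that almost every possible sum must be used, so no part of the range of weights can be set aside for later corrections.

For large $\delta$ (Section~\ref{sec:large}) we use two independent copies of the model as two digits in base $\delta+1$. The sums remain evenly spread over their whole range. Yet every edge on which the copies disagree has a weight strictly between the extremes, and this gives room for corrections at no cost. In a cluster of such edges, the only obstruction to reaching prescribed nearby sums is one linear equation. We satisfy it by exchanging the prescribed sums of suitable vertices. Our estimate of the fluctuations uses Bahadur's representation of quantiles~\cite{Bah} and a moment computation in the spirit of~\cite{Cha} and~\cite[Lemma~3]{Deng}.

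For small $\delta$ (Section~\ref{sec:small}) we cover $G$ by stars and place their sums by Lemma~\ref{lem:DP}. The gaps are filled by edges whose ends have consecutive sums. Changing the weight of such an edge slides both sums like a domino. The following ingredients are taken from Deng~\cite{Deng}: separate labels on surplus incidences, covers by stars with pairs of leaves split off, dummy thresholds and the formula for star weights, the balancing of rows by moving centers of stars, and the spacing estimate in Section~\ref{sec:case3}.

\section{Proof for Large Minimum Degree}\label{sec:large}
\subsection{Set-up}
Let $\delta\ge L^{C_0}$, where $C_0$ is a large constant, and let $K+1$ be the bound in Theorem~\ref{thm:large}. Put $N=K\delta$, so that $K\ge2$ and $n\le N\le3n$. Subtracting $1$ from all weights, we look for integers $w_e\in[0,K]$ with distinct \emph{sums} $d_v+\sum_{e\ni v}w_e$.

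A vertex is \emph{ordinary} if $d_v\le1.01\delta$, and \emph{large} otherwise. A large vertex is \emph{huge} if $d_v>L^5\delta$. Let
\[X=n-\sum_{v\text{ not huge}}\frac{\delta+1}{d_v+1},\qquad\kappa=L^{-10}.\]
The number $X'$ of large vertices is $O(X)$. In the \emph{tight case}, where $\delta\le n^{0.499}$ and $N-n+X<\kappa K$, set $R=K$ and $\mu=0$. Otherwise set $R=N-n+X$ and $\mu=R/(100\delta)$. Put $K_0=K-2\mu$. In both cases $X\le R\le N$ and $K_0\ge0.98K$, and $K_0\delta\ge n-0.02X$ gives
\begin{equation}\label{eq:density}
\frac{n-X}{K_0\delta}\le1-\frac X{2N}.
\end{equation}
Moreover $R\ge\kappa K$ if $\delta\le n^{0.499}$, and $R\ge\delta^{0.999}\ge n^{0.498}$ otherwise. Set
\[q=\lceil L+L^{30}K/R\rceil,\quad \ell=\frac{0.8K_0\delta}q,\quad M=\frac R{L^{19}},\quad\gamma=\frac R{L^5\delta},\quad\theta=\frac{\gamma L^2\delta}\ell .\]
We record that
\begin{equation}\label{eq:par}
q\le\delta^{0.02},\quad R=O(L\ell),\quad \frac\ell\delta\le\frac Kq\le\min\Big(\frac KL,\frac R{L^{30}}\Big),\quad \frac{L^{27}}\delta\le\theta=O(L^{-2}).
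\end{equation}

\subsection{Step A: a random weighting}
A \emph{label} is a uniformly random point of $[0,1]^2$. Each non-huge vertex $v$ receives a label $(x_v,x_v')$, which it uses on all its edges. A huge vertex uses a separate label on each of its edges. Every vertex also receives a random sign. All these choices are independent. If the labels on an edge $e$ are $(a,a')$ and $(b,b')$, let $h_e=\one[a+b>1]$, $h'_e=\one[a'+b'>1]$ and
\[w_e=\mu+\frac{K_0}{\delta+1}(\delta h_e+h'_e).\]
Call $e$ \emph{high} if $h_e=1$ and \emph{low} otherwise. Call $e$ \emph{flexible} if $w_e$ is at distance at least $R/(100\delta)$ from both $0$ and $K$. This holds whenever $h_e\ne h'_e$, and outside the tight case it always holds.

Let $y_v$ be the sum at $v$. Put $\hat y_v=d_v(1+\mu+K_0x_v)$, or $\hat y_v=y_v$ if $v$ is huge. Divide the interval $[\delta(1+\mu+0.1K_0),\,\delta(1+\mu+0.9K_0)]$ into $q$ \emph{windows} of length $\ell$. An ordinary vertex \emph{lies in} the window containing $\hat y_v$, if there is one.

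The \emph{core} consists of the huge vertices and the vertices whose label lies in the band $|x+x'-1|\le0.001$. A core vertex is \emph{versatile} if it is huge or $0.05\le x_v\le0.95$. Let $F$ be the bipartite graph on the core formed by the edges with $h_e\ne h'_e$ whose ends have opposite signs.

In the tight case only, a non-huge vertex is \emph{lower rigid} if $x_v,x_v'\le\kappa$, and \emph{upper rigid} if $x_v,x'_v\ge1-\kappa$. No core vertex is rigid.

\begin{lemma}\label{lem:local}
For an absolute constant $c>0$, the following hold with probability at least $1-\exp(-\delta^{0.1})$.
\begin{enumerate}
\item[(P1)] $|y_v-\hat y_v|\le K\delta^{0.6}=o(\ell)$ for all $v$, and $y_v\ge Kd_v/4$ for huge $v$.
\item[(P2)] Every non-rigid $v$ has at least $c\kappa d_v$ flexible edges to the core.
\item[(P3)] Every core vertex $v$ has at least $cd_v$ edges in $F$. If $v$ is versatile, it has at least $cd_v$ low and $cd_v$ high edges in $F$.
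\item[(P4)] Every core vertex $v$ is of one of two types. Type 1: it has at least $cd_v$ large versatile $F$-neighbors. Type 2: each window, with at most $q/8$ exceptions, contains at least $cd_v/q$ of its ordinary $F$-neighbors.
\item[(P5)] For every interval $J$ and either sign, $O(X|J|/N+\delta^{0.2})$ large non-huge vertices satisfy $\hat y_v\pm\ell d_v/\delta\in J$.
\item[(P6)] If $X'\ge\sqrt\delta$, then at least $X'/1000$ large vertices are huge or have $x_v\ge0.997$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on the sign of $v$ and, if $v$ is not huge, on its label. Events concerning different edges at $v$ are then independent. Each of (P1)--(P4) thus follows from the Chernoff Bound once the mean is estimated. For (P1) this is immediate.

Given a label $(x,x')$ at one end of $e$, the labels at the other end that give $h_e\ne h'_e$ form two rectangles, with corners at $(1,0)$ and $(0,1)$. Their total area is $x(1-x')+x'(1-x)$, and a constant fraction of each lies in the band. For the label of a non-rigid vertex in the tight case, this area is at least $\kappa/2$. This gives (P2) in the tight case; otherwise all edges are flexible.

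If both labels $(a,a'),(b,b')$ lie in the band and $|a+b-1|>0.002$, then $h_e\ne h'_e$. This gives (P3), and shows that $v$ is of type 1 if half of its neighbors are large. Suppose instead that half of them are ordinary. If $u$ is ordinary and $\hat y_u=\delta(1+\mu+K_0t)$ with $0.1\le t\le0.9$, then $t-0.015\le x_u\le t$. Exclude the windows containing a value of $t$ within $0.02$ of $1-x_v$, or none if $v$ is huge. For every other window, an ordinary neighbor lies in it and is an $F$-neighbor with probability $\Omega(1/q)$. This gives (P4).

The counts in (P5) and (P6) are sums of independent indicators. In (P5) each has mean at most $|J|/(K_0\delta)$, and it suffices to consider integer endpoints.
\end{proof}

The proof also shows that a core vertex lying in a window is versatile.

For a lower rigid vertex $v$, let $H_v$ be the set of its high edges to non-rigid vertices. If $H_v=\emptyset$, call $v$ \emph{extreme} when $d_v=\delta$ and all its edges are low, and \emph{stuck} otherwise. For upper rigid vertices exchange ``high'' and ``low'', here and below.

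\begin{lemma}\label{lem:rigid}
In the tight case the following hold with probability at least $1/2$.
\begin{enumerate}
\item[(R1)] Every $v$ has at most $3\kappa^2d_v$ rigid neighbors. Every lower rigid $v$ has at least $d_v/2$ low edges to non-rigid vertices.
\item[(R2)] For every $u$, the sum of $1/\max(1,|H_v|)$ over its rigid neighbors $v$ is at most $L^4d_u/\delta$.
\item[(R3)] There are $O(\kappa^2K)=o(M)$ stuck vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Chernoff Bound, with high probability (R1) holds and $|H_v|\ge x_v\delta/2$ for all lower rigid $v$ with $x_v\delta\ge L^2$. The term of a lower rigid $v$ in (R2) is then at most $\min(1,L^2/(x_v\delta))$. These bounds are independent and have mean $O(L^3/\delta)$, so (R2) follows from the Chernoff Bound.

Given all first coordinates, the other end of a high edge at a lower rigid vertex is rigid with probability at most $\kappa$, independently for different edges. The expected number of stuck lower rigid vertices is therefore at most
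\[\sum_v\frac\kappa{d_v+1}\Big(\one[d_v>\delta]+\sum_{j\ge1}\kappa^j\Big)=O(\kappa X+\kappa^2K)=O(\kappa^2K).\]
Markov's inequality gives (R3).
\end{proof}

\begin{lemma}\label{lem:count}
The following holds with high probability if $\delta\le n^{0.499}$, and with probability at least $\exp(-n^{0.011})$ otherwise. Every interval $J$ contains $y_v$ for at most $(1-\frac X{2N})|J|+o(M)$ non-huge vertices $v$.
\end{lemma}
\begin{proof}
Sums over $v$ run over the non-huge vertices. Note that $\sqrt n\,\delta^{-0.1}=o(M)$. The variables $D_v=\sum_{e\ni v}h_e$ and $D'_v=\sum_{e\ni v}h'_e$ are independent and uniform on $\{0,\dots,d_v\}$, and
\[y_v=d_v(1+\mu)+g(D_v+D'_v/\delta),\qquad g=K_0\delta/(\delta+1).\]
Given the second coordinates of all labels, the event $y_v<t$ has the form $D_v<j_v(t)$, where $0\le j_v(t)\le d_v+1$. Put $p_v(t)=j_v(t)/(d_v+1)$ and $m(t)=\sum_vp_v(t)$. We need only consider the $O(n^2)$ integers $t$ in the range of possible sums.

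\emph{Second coordinates.} For $J=[t,t')$, let $G_v$ count all integers which, substituted for $D_v$, would give $y_v\in J$. Then $m(t')-m(t)\le\sum_vG_v/(d_v+1)$. We have $|G_v-|J|/g|\le1$, and the average of $G_v$ over $\delta$ consecutive values of $D_v'$ is at most $|J|/g+1/\delta$. Hence
\[\ee G_v\le\frac{|J|}g+\frac1\delta+\frac{d_v+1-\delta}{d_v+1}.\]
Apply Lemma~\ref{lem:read} with $r=O(L^5\delta)$ and $a=2/\delta$. With high probability, for all $J$,
\[m(t')-m(t)\le\frac{n-X}{K_0\delta}|J|+O\Big(\frac{X+K}\delta+\sqrt n\,\delta^{-0.1}\Big).\]
The error term is $o(M)$. Fix such second coordinates. By~\eqref{eq:density}, it remains to make $\sum_v(\one[D_v<j_v]-p_v)=o(M)$ for all $t$.

\emph{A decomposition.} Fix $t$. The \emph{thresholds} of $v$ are the $d_v$ numbers $1-b$, where $b$ runs over the first coordinates at the other ends of its edges. Let $\Phi_v$ be their empirical distribution function, and let $\tau_v$ be the $j_v$-th smallest of them. For $j_v=0$ and $j_v=d_v+1$ set $\tau_v=0$ and $\tau_v=1$. Then $\ee\tau_v=p_v$, and $D_v<j_v$ means $x_v<\tau_v$. Thus
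\[\one[D_v<j_v]-p_v=\big(\one[x_v<p_v]-\Phi_v(p_v)\big)+B_v+U_v,\]
where
\[B_v=\tau_v+\Phi_v(p_v)-2p_v,\qquad U_v=\one[x_v<\tau_v]-\one[x_v<p_v]-(\tau_v-p_v).\]
Let $\Lambda=\lceil\delta^{0.04}\rceil$. With probability at least $1-e^{-\Lambda}$, for all $v$ and all intervals $I\subseteq[0,1]$,
\begin{equation}\label{eq:emp}
I\text{ contains }d_v|I|+O\big(\sqrt{\Lambda d_v|I|}+\Lambda\big)\text{ thresholds of }v.
\end{equation}
In that event $|\tau_v-p_v|=O(\sqrt{\Lambda/\delta})$. Since $\Phi_v(\tau_v)=p_v+O(1/\delta)$, applying~\eqref{eq:emp} to the interval between $\tau_v$ and $p_v$ gives $|B_v|=O((\Lambda/\delta)^{3/4})$. We have $\ee B_v=0$, and truncating $B_v$ at this level changes its mean by $O(e^{-\Lambda})$. Lemma~\ref{lem:read} now gives $|\sum B_v|\le\sqrt n\,\delta^{-0.1}$ with probability $1-O(e^{-\Lambda})$.

\emph{The sum $Y=\sum U_v$.} Let $Y_v$ be the value of $Y$ after $x_v$ is replaced by $0$. We claim that, with probability at least $1-e^{-\Lambda/2}$,
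\begin{equation}\label{eq:osc}
\sum_v|U_v|\le A_1=O(n\sqrt{\Lambda/\delta}),\qquad \max_v|Y-Y_v|\le A_2=O(L^5\Lambda).
\end{equation}
The first bound follows by counting the $v$ with $|x_v-p_v|=O(\sqrt{\Lambda/\delta})$. For the second, let $u$ be a non-huge neighbor of $v$. By~\eqref{eq:emp}, changing $x_v$ moves $\tau_u$ by $O(\Lambda/\delta)$. It changes $\one[x_u<\tau_u]$ only if $u$ is \emph{critical}, that is, $D_u\in\{j_u-1,j_u\}$.

Fix a set $W$ of $\Lambda$ non-huge vertices and expose all other labels. For $u\in W$ to be critical, $x_u$ must fall in an interval that is now determined and contains $O(\Lambda)$ thresholds of $u$. This interval has length $O(\Lambda/\delta)$ unless~\eqref{eq:emp} fails. So the probability that~\eqref{eq:emp} holds and all of $W$ is critical is at most $(O(\Lambda/\delta))^\Lambda$. Counting $\Lambda$-subsets, the probability that~\eqref{eq:emp} holds and $v$ has at least $a\ge\Lambda$ critical neighbors is at most $(O(L^5\Lambda/a))^\Lambda$. Taking $a$ to be a large multiple of $L^5\Lambda$ proves~\eqref{eq:osc}.

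Let $p$ be an even integer nearest to $\Lambda/(10L)$. The mean of $U_v$ over $x_v$ is zero, so
\[\ee Y^p=\sum_v\ee\big[U_v(Y^{p-1}-Y_v^{p-1})\big]\le pA_1A_2\,\ee(|Y|+A_2)^{p-2}+1 .\]
The last term covers the failure of~\eqref{eq:osc}, since $|Y|,|Y_v|\le2n$. It follows that
\[\|Y\|_p=O\big(\sqrt{pA_1A_2}+pA_2\big)=o(\sqrt n\,\delta^{-0.1}).\]
By Markov's inequality, $\sum(B_v+U_v)=o(M)$ for all $t$ with probability at least $1-\exp(-\delta^{0.03})$.

\emph{The linear part.} Let $S_t=\sum_v(\one[x_v<p_v]-\Phi_v(p_v))$. Group $x_v$ with the variables used by huge vertices on edges to $v$. The indicators in $S_t$ depending on one group have coefficients of total absolute value $O(L^5)$. So $S_t$ and all differences $S_t-S_{t'}$ are linear in the sense of Lemma~\ref{lem:ball}. If $\delta\le n^{0.499}$, Lemma~\ref{lem:read} gives $\max_t|S_t|\le L^7\sqrt n=o(M)$ with high probability.

Otherwise, split the values of $t$ into $k=\lceil n^{0.01}\rceil$ classes, on each of which $m(t)$ varies by at most $n/k$. Every $p_v(t)$ is monotone, so within a class
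\[\Var(S_t-S_{t'})=O(L^5)\,|m(t)-m(t')|\le n^{0.992}.\]
Apply Lemma~\ref{lem:ball} to one representative of each class and to the differences from the representatives. With probability at least $n^{-2k}$ we get $\max_t|S_t|\le2Ln^{0.496}=o(M)$. This probability is much larger than $\exp(-\delta^{0.03})$, and the lemma follows.
\end{proof}

The probabilities above allow us to fix an outcome satisfying Lemmas~\ref{lem:local}--\ref{lem:count}. Give the weight $Kh_e$ to each edge $e$ joining an extreme vertex to a rigid one. By (R1) and (R2), sums change by $O(\kappa^2K+L^9K/\delta)=o(M)$.

Let $F_1$ consist of the edges between rigid and non-rigid vertices, and $F_2$ of the edges between the core and the other non-rigid vertices. Round all weights outside the three bipartite graphs $F_1,F_2,F$ by Lemma~\ref{lem:round}. We keep the notation $y_v$ for the new sums. Lemma~\ref{lem:count} still holds, and $|y_v-\hat y_v|=o(\ell)$.

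\subsection{Step B: switches and targets}
Apply Lemma~\ref{lem:clusters} to $F$, with a constant $\eta$ small in terms of $c$. A vertex $v$ of a cluster $C$ is \emph{inner} if at most $cd_v/2$ of its $F$-edges leave $C$. The other vertices of $C$ have total volume at most $2\eta\vol C/c$. So at most $3\eta\vol C/c$ edges of $F$ meet $C$ without joining two inner vertices of $C$; call these edges \emph{lost}. By (P3),
\begin{equation}\label{eq:vol}
|C|=\Omega(\delta),\qquad \vol C=\Omega(\delta d_v)\quad\text{for every inner }v\in C.
\end{equation}
Call $C$ \emph{large} if its inner versatile large vertices have volume at least $c\vol C/20$, and \emph{ordinary} otherwise. A window is \emph{rich} for a side of $C$ if it contains at least $c\vol C/(60q\delta)$ inner ordinary vertices of that side.

\begin{lemma}\label{lem:rich}
For each side of an ordinary cluster, more than $3q/4$ windows are rich.
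\end{lemma}
\begin{proof}
If the vertices of type 1 had volume at least $\vol C/10$, then counting their edges that are not lost would show that $C$ is large. Each side has volume at least $\vol C/3$, so its vertices of type 2 have volume at least $\vol C/5$. They send at least $c\vol C/40$ edges to the ordinary vertices of any set of at least $q/4$ windows. At least $c\vol C/50$ of these edges are not lost. Hence one of these windows is rich for the opposite side.
\end{proof}

For an ordinary cluster put $d_C=\delta$. For a large cluster choose $d_C$ so that its inner versatile large vertices with degrees in $[d_C,2d_C]$ have volume $\Omega(\vol C/L)$, and call these vertices its \emph{pool}. By~\eqref{eq:vol}, a pool has $\Omega(\delta/L)$ vertices and a large cluster has $\Omega(\delta)$ large vertices. So there are $O(K)$ clusters, of which $O(X'/\delta)$ are large.

We shall give distinct integer \emph{targets} $t_v$ to all vertices and to some auxiliary objects called \emph{blanks}. A \emph{switch} is a pair of objects, and \emph{operating} it exchanges their targets. All switches will be disjoint, and their vertices will be inner and versatile. Put $t(C)=\sum_{v\in C}\sgn(v)t_v$.

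\paragraph{Fine switches.}
For each cluster $C$ and each power $1\le2^i\le8\ell d_C/\delta$ we form a switch with targets differing by $2^i$. We order the targets so that operating it increases $t(C)$. If $C$ is large, the switch consists of a vertex of the pool and a blank. If $C$ is ordinary, it consists of two vertices of opposite signs from a window rich for both sides.

Let $C_1,\dots,C_r$ be the ordinary clusters. We form $r$ further fine switches, called \emph{links}, with targets differing by $1$. For $j<r$, the $j$-th link consists of a positive vertex of $C_j$ and a positive vertex of $C_{j+1}$, from a window rich for both positive sides. The last link consists of a vertex of $C_r$ from a rich window and a blank.

Whenever a window is needed, at least $q/2$ are available, and we take the one used least so far. Each window is then used $O(KL/q+1)=o(M)$ times. The large clusters have $O(X'L/\delta)=o(M)$ fine switches in total. Since $M=o(\ell)$, we can greedily choose distinct targets for all fine switches within $O(\ell d_C/\delta)$ of the sums of their vertices. Call these integers \emph{reserved}.

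\paragraph{Coarse switches.}
Let $C$ be ordinary. For at least $q/3$ indices $j$, window $j$ is rich for the positive side and window $j+2$ for the negative side. The same is true with the sides exchanged. Pairing unused vertices from such windows gives $\Omega(\vol C/\delta)$ disjoint \emph{candidates} of each of these two kinds.

If $C$ is large, every unused vertex $v$ of its pool forms a candidate with a new blank. The blank is given the nominal sum $\hat y_v+\sgn(v)\ell d_v/\delta$ for half of these vertices, and $\hat y_v-\sgn(v)\ell d_v/\delta$ for the rest. Again there are two kinds.

Keep each candidate as a \emph{coarse switch} independently with probability $\theta$, and discard the blanks of the others. By~\eqref{eq:par}, (P5) and the Chernoff Bound, we may assume the following.
\begin{enumerate}
\item[(S1)] Each cluster $C$ has $\Omega(\theta\vol C/(Ld_C))$ coarse switches of each kind.
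\item[(S2)] Each vertex $v$ of a cluster has $O(\theta d_v)$ neighbors in that cluster that belong to fine or coarse switches.
\item[(S3)] Every interval $J$ contains the nominal sums of $O(\theta X|J|/N+\delta^{0.2})$ blanks paired with non-huge vertices. The large clusters have $o(X')$ blanks in total.
\end{enumerate}

\paragraph{The remaining targets.}
Consider the non-huge vertices outside the fine switches, together with their blanks. Such an object with sum $y$ receives as its \emph{list} the integers of $[y-M,y+M]$, with the following exceptions. A lower rigid vertex receives $[y,y+M]$ if it is stuck and $[\delta,y+M]$ if it is extreme. An upper rigid vertex receives $[y-M,y]$ if it is stuck and $[y-M,N+\delta]$ if it is extreme.

\begin{lemma}\label{lem:hall}
These objects can be given distinct unreserved targets from their lists.
\end{lemma}
\begin{proof}
By Hall's theorem it suffices to consider an interval $J$ of integers that contains a list. We must show that the lists contained in $J$ and the reserved integers in $J$ number at most $|J|$ together.

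Suppose first that $J\not\supseteq[\delta,N+\delta]$. Then $J$ does not contain lists of both a lower and an upper extreme vertex. Hence the objects with lists in $J$, apart from the $o(M)$ stuck ones, have their sums in an interval $J'$ obtained by shortening $J$ by $M-O(1)$ at one end. The number of reserved integers in $J$ exceeds the number of non-huge vertices of fine switches with sums in $J'$ by at most $o(M)$. Indeed, an excess can come only from large clusters, the last link, and windows within $O(\ell)$ of the ends of $J$. By Lemma~\ref{lem:count} and (S3), the total is at most
\[\Big(1-\frac X{2N}+O\Big(\frac{\theta X}N\Big)\Big)|J'|+o(M)\le|J|.\]
The same argument applies to every $J$ outside the tight case, as there are then no extreme vertices.

Now suppose that we are in the tight case and $J\supseteq[\delta,N+\delta]$, so $|J|\ge n+1$. If there is no large cluster, there are at most $n+1$ objects altogether. Otherwise $X'=\Omega(\delta)$, and there are $n+o(X')$ objects. This is at most $|J|$ if $\max J>1.005N$. If $\max J\le1.005N$, then the $X'/1000$ vertices in (P6) have neither a list nor a reserved target in $J$, and the count is less than $n$.
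\end{proof}

The remaining objects are huge vertices and their blanks. By (P1) their sums exceed $L^4N$. Ordinary vertices have targets below $3N$, so only $O(X)$ targets will ever lie above $3N$. We can therefore give the remaining objects new targets greedily, within $O(X)$ of their sums. For a huge vertex $v$ this distance is $O(\gamma d_v)$, and also $o(\ell d_v/\delta)$.

\subsection{Step C: reaching the targets}
\paragraph{Step C-1: rigid vertices.}
Let $v$ be lower rigid; the upper case is symmetric. If $t_v\ge y_v$, spread the increase evenly over the low edges of $v$ in $F_1$. If $t_v<y_v$ and $H_v\ne\emptyset$, spread the decrease evenly over $H_v$. In the remaining case $v$ is extreme. All its nonzero weights are then in $F_1$ and are at most $K/\delta\le M$, and we scale them down. All weights stay in $[0,K]$. By (R1) and (R2), the sum of a non-rigid vertex $u$ changes by $O(L^4Md_u/\delta)$. Round $F_1$ by Lemma~\ref{lem:round}; the rigid vertices stay at their targets.

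\paragraph{Step C-2: other vertices outside the clusters.}
Each non-rigid vertex outside the core spreads the change it needs evenly over its flexible edges in $F_2$. By (P2), each weight changes by $O(L^4M/(\kappa\delta))=O(\gamma)$. This is allowed, because $\gamma=o(R/\delta)$. Round $F_2$.

Every core vertex $v$ outside the fine switches is now within $O(\gamma d_v)$ of its target. By Lemmas~\ref{lem:clusters}(c) and~\ref{lem:flow}, changes of $O(\gamma)$ on the edges of $F$ bring all core vertices outside the clusters to their targets. Round the edges of $F$ that do not lie inside a cluster. All vertices outside the clusters are now finished, and all weights outside the graphs $F[C]$ are integers.

\paragraph{Step C-3: balancing the clusters.}
Let $b_C$ be $t(C)$ minus the signed total of the current sums on $C$. The edges of $F[C]$ cancel in this total, so $b_C$ is an integer. By~\eqref{eq:par} and~\eqref{eq:vol},
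\[|b_C|=O(\gamma\vol C+L\ell d_C/\delta)=O(\gamma\vol C).\]
For $j=1,\dots,r$ in turn, operate the $j$-th link if $b_{C_j}$ is odd. Afterwards $b_C$ is even for every ordinary cluster.

A coarse switch of $C$ changes $b_C$ by an amount between $\ell d_C/(2\delta)$ and $8\ell d_C/\delta$, in a direction determined by its kind. The change is even if $C$ is ordinary. By (S1), the switches of either kind can together change $b_C$ by $\Omega(\gamma L\vol C)$. Operating them one at a time, we can thus bring $b_C$ into $[-8\ell d_C/\delta,0]$. The fine switches of $C$ increase $b_C$ by the numbers $2^i$ if $C$ is large, and by the numbers $2^{i+1}$ if $C$ is ordinary. We use them to make $b_C=0$. The targets have only been permuted, so they are still distinct.

\paragraph{Step C-4: inside a cluster.}
A vertex $v$ of a switch is within $O(\ell d_v/\delta)$ of its target. It is inner and versatile, so it has $\Omega(d_v)$ low and $\Omega(d_v)$ high edges in $F[C]$. For all such vertices simultaneously, spread a required increase over the low edges and a required decrease over the high edges. Each weight moves towards $K/2$ by $O(\ell/\delta)=o(K)$, so it remains at distance $\Omega(R/\delta)$ from $0$ and $K$.

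By (S2), every $u\in C$ is now within $O(\gamma d_u+\theta d_u\ell/\delta)=O(\gamma L^2d_u)$ of its target, and still $b_C=0$. By Lemmas~\ref{lem:clusters}(b) and~\ref{lem:flow}, changes of $O(\gamma L^3)=o(R/\delta)$ on $F[C]$ bring all vertices of $C$ to their targets. Finally, round $F[C]$ by Lemma~\ref{lem:round}.

\subsection{Proof of Theorems~\ref{thm:large} and~\ref{thm:exact}}
All weights are now integers in $[0,K]$ and all sums are distinct. This proves Theorem~\ref{thm:large}.

If $d\nmid n-1$, Theorem~\ref{thm:exact} follows from Theorem~\ref{thm:large} and~\eqref{eq:lower}. Suppose $d\mid n-1$. Equality in~\eqref{eq:lower} forces the sums to be $d,\dots,d+n-1$. Their total $nd+\binom n2$ must be even, so $n\equiv0,1\pmod4$. For other $n$, Theorem~\ref{thm:large} again gives the exact value.

If $n\equiv0,1\pmod4$, run the construction with $K=(n-1)/d$ and without the last link. We are in the tight case, with $X=0$ and no blanks. The inequality $N\ge n$ was needed twice. In~\eqref{eq:density}, its failure adds only $O(1)$ to the error in Lemma~\ref{lem:count}, since all sums lie in $[d,N+d]$. In Lemma~\ref{lem:hall}, there are now only $n=N+1$ objects. All reserved integers lie in $[d,N+d]$, and by (P2) and (R1) so do all lists. Hence the targets are exactly $d,\dots,d+n-1$. At the start of Step C-3,
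\[\sum_Cb_C\equiv\sum_v(t_v-d)=\binom n2\equiv0\pmod2 .\]
Once $b_{C_1},\dots,b_{C_{r-1}}$ have been made even, $b_{C_r}$ is even too. The rest is unchanged.\qed

\section{Proof for Small Minimum Degree}\label{sec:small}
\subsection{Set-up}
Apart from $L$ and $C_0$, we drop the notation of Section~\ref{sec:large}. Let $2\le\delta<L^{C_0}$ and $K=\lceil n/\delta\rceil+1$. Thus $\delta=n^{o(1)}$ and $n\le(K-1)\delta$. We look for integer weights in $[0,K]$ with distinct \emph{positions} $d_v-\delta+\sum_{e\ni v}w_e$. A vertex of degree $\delta$ is \emph{minimal}. Its position is one of the \emph{cells} $0,\dots,K\delta$. We divide the cells into \emph{rows}: row $0$ is $[0,K]$, and row $i$ is $(iK,(i+1)K]$ for $1\le i<\delta$.

\begin{lemma}\label{lem:cliques}
The weights exist if $\delta\le3$ and all but at most $10^{-5}n$ vertices lie in components isomorphic to $K_{\delta+1}$.
\end{lemma}
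\begin{proof}
Treat the edges outside these components one at a time. Give each a weight within $10^{-5}n+1$ of $0.45K$, so that both ends differ in position from all other vertices outside these components. Any two such vertices are separated by the last edge meeting exactly one of them. None of their positions is within $K/10$ of $0$ or $K\delta$.

For $\delta=3$, use cliques to cover the quadruples $4j+\{0,1,2,3\}$ up to about $0.099K$. For $\delta=2$, leave cell $0$ empty and cover the translates by $12j$ of $\{1,2,3\}$, $\{4,5,7\}$, $\{6,8,10\}$ and $\{9,11,12\}$ up to the same point. Each of these sets has even total, and its largest element is at most half of that total. So it is realized by nonnegative integer weights, which are less than $K$. Treat the top end symmetrically.

Between the two end zones, a clique can realize any $\delta+1$ cells with even total and diameter at most $K/400$. To see this, start with equal weights and correct them on a triangle and, for $\delta=3$, on one more edge. At least one more cell is free than we need. Discard the surplus so that the remaining free cells have even total. Cut the middle zone into blocks of length about $K/1000$. In each block, cells of either parity make up at least $40\%$ of the free cells.

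From each block but the last, in turn, pass $O(1)$ of its own free cells to the next block, so that the cells left have even total and their number is divisible by $\delta+1$. The last block then has these properties too. In each block pair up the odd cells. For $\delta=2$, add an even cell to each pair and split the other even cells into triples. For $\delta=3$, pair up the even cells too and join the pairs in twos. Realize these groups by the remaining cliques.
\end{proof}

Assume from now on that Lemma~\ref{lem:cliques} does not apply. Let $\eps=\min(\alpha/4,10^{-3})$, with $\alpha$ from Lemma~\ref{lem:DP}. A \emph{giant} is a vertex of degree at least $n^{\eps/2}$.

\smallskip\noindent\textbf{Case 1:} at least $n^{1-\eps}$ vertices are not minimal.\smallskip

Suppose this fails, and let $G_0$ be the graph induced by the minimal vertices. Discard the vertices within $G_0$-distance $10$ of a vertex having a neighbor that is neither minimal nor a giant. There are $o(n)$ of them. If $\delta\le3$, also discard the components $K_{\delta+1}$ of $G$. Among the $\Omega(n)$ minimal vertices left, choose $n^{1-o(1)}$ \emph{seeds} at pairwise $G_0$-distance greater than $10$. By keeping each seed with probability $1/10$, we may assume that at most a quarter of the neighbors of any giant are within $G_0$-distance $1$ of a seed.

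\smallskip\noindent\textbf{Case 2:} at least half of the seeds have two or more giant neighbors. Let $A$ be the set of these seeds. For each of them, \emph{set aside} two edges to giants, with weight $0$ for now. In the other cases $A=\emptyset$.

\smallskip\noindent\textbf{Case 3:} more than half of the seeds have at most one giant neighbor. Divide these into two nearly equal groups. At each seed of the first group, \emph{prescribe} an edge of $G_0$. At each seed of the second group, prescribe an edge of $G_0$ if $\delta=2$, and a two-leaf star of $G_0$ centered at the seed if $\delta\ge3$. If $\delta=3$ and some vertex is adjacent to all three vertices of such a star, add it as a third leaf.

\subsection{Step A: pieces and labels}
Delete $A$ and the vertices of the prescribed edges and stars. The remaining graph has minimum degree at least $\delta'=\max(1,\delta-3)$. Indeed, giants keep most of their neighbors, and any other vertex loses neighbors near at most one seed. For $\delta=2$ we also use that no seed lies in a triangle component. For $\delta=3$ we use that at most two edges leave a prescribed three-leaf star.

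By Hall's theorem, each remaining vertex can pick a remaining neighbor so that every $v$ is picked at most $\lceil d_v/\delta'\rceil$ times. An inclusion-minimal edge cover within the picked edges consists of disjoint stars. Add the prescribed edges and stars to it, regarding an edge as a star with one leaf. While some star has at least three leaves and its center has at least $\delta+3$ edges that are neither set aside nor split off, \emph{split off} two of its leaves with their edges.

The resulting stars and split pairs of leaves are called \emph{pieces}. They partition $V(G)\setminus A$. An edge is \emph{free} if it is neither set aside nor in one of the original stars.

Every star now has at most seven leaves. Indeed, a center with three or more leaves has at most $\delta+2$ leaves and free edges together. This suffices for $\delta\le5$. For $\delta\ge6$ the center started with at most $2d_v/\delta+2$ leaves, so it has at least $\delta-4$ free edges.

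For $v\notin A$, let $s_v$ be the number of its leaves if $v$ is a center, and $s_v=1$ otherwise. Put $r_v=\max(s_v,\min(d_v,\delta+1))$. The vertex $v$ uses one label $x_v$ on $r_v-s_v$ of its free edges, called \emph{primary} at $v$, and a separate label on each other free edge. It also receives $s_v-1$ dummy thresholds. A vertex of $A$ uses one label on all its $\delta-2$ free edges, which are primary. All labels and dummy thresholds are independent and uniform in $[0,1]$.

A free edge is \emph{high} if its two labels add up to more than $1$, and \emph{low} otherwise. Let $D_v$ count the high primary edges at $v$, and let $a_v$ count its dummy thresholds below $x_v$. For $v\notin A$, the rank $D_v+a_v$ is uniform on $\{0,\dots,r_v-1\}$ and independent of the states of the other free edges at $v$.

The weights depend on an integer $S$, and we put $b=K/S$. In Cases 1 and 2 we take $S=K$. In Case 3 we shall take $b=(1+o(1))n^{\eps/2}$. Let $\rho=\lceil n^{0.01}\rceil$. Each piece has an integer \emph{parameter} $\tau\in[\rho^2,S-\rho^2]$, to be chosen later. The \emph{base weights} are as follows.
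\begin{enumerate}
\item A free edge gets $K$ if it is high and $0$ if it is low.
\item The edges of a split pair get $\lfloor b\tau\rfloor$ and $K-\lfloor b\tau\rfloor$.
\item The edges of a star with center $u$ get $\big\lfloor b\lfloor(a_uS+\tau+i)/s_u\rfloor\big\rfloor$ for $0\le i<s_u$. These add up to $a_uK+b\tau-O(1)$.
\end{enumerate}
Each of these edges also has a \emph{shift} $\pi_e\in\{0,\dots,\rho-1\}$. We subtract $\lfloor b\pi_e\rfloor$ from the weight of a high free edge, and add it to the weight of any other edge. All weights lie in $[0,K]$. The parameter of a piece affects only the positions of its own vertices.

Let $o_v$ be $d_v-\delta$ plus the weights of the non-primary free edges at $v$ and of the edges split off from a star centered at $v$. It is zero for minimal vertices. For every $\tau$, the position of $v$ lies in its \emph{range}
\[I_v=\begin{cases}o_v+K\big(D_v+(a_u+[0,1))/s_u\big)&\text{if $v$ is a leaf of a star with center $u$,}\\ o_v+K\big(D_v+a_v+[0,1)\big)&\text{otherwise,}\end{cases}\]
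at distance more than $10b$ from its ends. In particular, the row of a minimal vertex outside $A$ is determined by the labels. The \emph{load} at a point $z$ is $\sum_{v:\,z\in I_v}K/|I_v|$.

\begin{lemma}\label{lem:load}
For any fixed shifts, with high probability all loads are at most $\sum_{v\notin A}1/r_v+n^{0.6}$. In Cases 2 and 3, with high probability each row receives $(n-|A|)/\delta+O(n^{1-\eps})$ minimal vertices outside $A$, and the free and split edges at each giant $v$ have total base weight at least $Kd_v/3$.
\end{lemma}
\begin{proof}
If $v$ is a leaf of a star with center $u$, then $a_u$ is uniform on $\{0,\dots,s_u-1\}$. It is independent of $(o_v,D_v)$, because $uv$ is not free. Hence every $v$ contributes at most $1/r_v$ to the expected load at any point. The row of a minimal vertex is uniform. Each variable affects $O(\delta)$ ranges, and only polynomially many points need to be considered, so Lemma~\ref{lem:read} applies. For the last claim, at most a quarter of the edges at a giant are set aside, and each split pair contributes $K$. The non-primary free edges at a giant are high independently with probability $1/2$, so the Chernoff Bound applies.
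\end{proof}

\subsection{Step B: packing the pieces}
The \emph{slot} of a position $y$ is the integer nearest to $y/b$. In Case 3 we shall withdraw some pieces and require some shifts to be zero. We always ensure the following.
\begin{quote}
$(*)$ For any two vertices of a piece that is not withdrawn, some edge with an unrestricted shift meets exactly one of them.
\end{quote}
For a star with at least two leaves or a split pair, an edge of the piece will do. In Cases 1 and 2, any free edge at a one-leaf star will do. So $(*)$ holds in these two cases.

\begin{lemma}\label{lem:shift}
Fix the labels, assume $(*)$, and choose the unrestricted shifts uniformly and independently. With high probability we can alter $O(n^{0.99})$ of them so that the pieces not withdrawn satisfy:
\begin{enumerate}
\item[(a)] for each piece, all but $O(1)$ values of $\tau$ put its vertices at pairwise distance at least $10b$;
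\item[(b)] any two distinct slots are both used by only $O(n^{0.99})$ pairs (piece, $\tau$).
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u,v$ lie in one piece, and let the edge $e$ from $(*)$ meet $v$ only. Condition on all other shifts. Only $O(1)$ values of $\tau$ put $u$ in a given slot. For each of them, only $O(1)$ values of $\pi_e$ put $v$ in another given slot. So the count in (b) has mean $O(n/\rho)$. A shift affects at most two pieces, and (b) follows from Lemma~\ref{lem:read}.

Suppose $u,v$ form a split pair, or are the center and a leaf of a star with at least two leaves. The difference of their positions is then within $O(b)$ of a linear function of $\tau$ whose slope has absolute value at least $b/2$. So such pairs satisfy (a).

For any other pair in a piece, the difference varies by $O(b)$ as $\tau$ varies. Call the pair \emph{bad} if the distance is less than $10b$ for some $\tau$. This has probability $O(1/\rho)$, so with high probability there are $O(n/\rho)$ bad pairs. For a bad pair, choose the shift of its edge $e$ anew. By avoiding $O(1)$ values, we ensure that no pair with exactly one vertex on $e$ is bad. Other pairs are unaffected. Repeating this removes all bad pairs and preserves (b).
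\end{proof}

A \emph{bundle} is a set of $m$ pieces of the same shape whose corresponding vertices have equal positions for every $\tau$. We use the next lemma only when $b=1$, or when all positions involved are within $o(b)$ of multiples of $b$. Then at most $K/|I_v|$ values of $\tau$ put $v$ in any given slot.

\begin{lemma}\label{lem:pack}
Assume (a) and (b), and let $n^{-2\eps}\le\eta\le1/2$. Suppose that a family of disjoint bundles has load at most $(1-\eta)mS$ everywhere, and that $o(\eta S)$ slots are forbidden. Then each bundle can be given a parameter so that the slots used, one for each vertex of a representative piece, are all distinct and not forbidden.
\end{lemma}
\begin{proof}
For each bundle and each $\tau$ giving distinct permitted slots, form a hyperedge from the bundle and these at most eight slots. Pad it with new vertices to size $10$. Bundles have degree $(1-o(\eta))S$, and slots have degree at most $D=(1-\eta)S$. All codegrees are $O(n^{0.99})\le D^{0.995}$. Since $D^{-\alpha}=o(\eta)$, Lemma~\ref{lem:DP} applies.
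\end{proof}

\subsection{Step C in Cases 1 and 2}
In Case 1, $\sum1/r_v\le n/\delta-n^{1-\eps}/(\delta(\delta+1))$. Choose labels and shifts at random, so that Lemmas~\ref{lem:load} and~\ref{lem:shift} both apply. The altered shifts change the loads by $O(n^{0.99})$. Lemma~\ref{lem:pack} with $m=1$ and $\eta=n^{-2\eps}$ gives distinct positions, as required.

In Case 2 we have $|A|=n^{1-o(1)}$, so the same argument gives distinct positions outside $A$. Each row then has $|A|/\delta+O(n^{1-\eps})$ empty cells, and there are at least $|A|$ empty cells in all. A vertex $v\in A$ can reach any cell of rows $D_v$ and $D_v+1$ using the two edges set aside for it. By Lemma~\ref{lem:read}, we may assume that each value $0,\dots,\delta-2$ of $D_v$ occurs $|A|/(\delta-1)+O(n^{0.6})$ times on $A$.

Regard each $v\in A$ as an edge joining its two giants, and take a maximal forest in this multigraph. It has fewer than $n^{1-\eps}$ edges. Give the corresponding vertices of $A$ distinct empty cells, at distance at least $3n^{1-\eps}$ from both ends of their two rows. Assign the other vertices of $A$ by Hall's theorem. Its condition holds for the union of all rows by the count above. It holds for $j<\delta$ consecutive rows because $j/\delta-(j-1)/(\delta-1)\ge\delta^{-2}$.

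All remaining coincidences involve giants covered by the forest. By Lemma~\ref{lem:load}, giants lie above $K\delta$, where there are fewer than $n^{1-\eps}$ vertices. For each forest edge $v$ in turn, there are at least $3n^{1-\eps}$ ways to divide the required total between the two edges set aside for $v$. One of them puts both giants at distinct positions occupied by no other vertex. After these choices all positions are distinct.

\subsection{Step C in Case 3}\label{sec:case3}
\paragraph{Step C-1: dominoes.}
Let $uv$ be a prescribed edge of the first group, and expose all labels except $x_u,x_v$. The event $D_u=i$ says that $x_u$ lies in a given spacing of $\delta-1$ uniform points. This spacing is shorter than $1/(4\delta)$ with probability at most $1/4$, and the same is true for $v$. Hence $\Pr(D_u=D_v=i)\ge1/(32\delta^2)$. If this event occurs, call $uv$ a \emph{domino} of row $i$.

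For $\delta\ge3$, let $v$ be a center from the second group. Changing $a_v$ by $1$ within $\{0,\dots,s_v-1\}$ moves $v$ to an adjacent row and keeps its leaves in their rows. Given $D_v+a_v=i$, the thresholds below $x_v$ form a uniformly random $i$-subset of its $\delta-1$ real and dummy thresholds. So any given move between adjacent rows is available at $v$ with probability at least $\delta^{-2}$.

For $\delta=2$, we instead change the free edge at a seed of the second group from low to high or back. Each direction is available with probability $1/2$. The change moves one or two minimal vertices to the other row, in the same direction, and any other vertex affected is a giant.

By Lemma~\ref{lem:read}, there is $\beta=n^{-o(1)}$, which we take to be $o(1)$, with the following property. We can fix labels satisfying Lemma~\ref{lem:load} for zero shifts, with at least $\beta K$ dominoes in each row and at least $\beta K$ opportunities for each move. Giants stay above $K\delta$ throughout, since moves and dominoes involve at most a quarter of their edges.

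Let $m=2k+1=(1+o(1))n^{\eps/2}$. Choose $S$ and an even integer $\Delta$ with
\[b=(1+\beta/4+o(\beta))m,\qquad\Delta=b-\beta m/20+O(1).\]
Declare $2S$ dominoes in each row \emph{long} and the rest \emph{short}. Withdraw all dominoes, and give zero shifts to all edges meeting them. At one end of each domino, move the weight of one free edge towards $K/2$, by $\Delta$ if the domino is long and by $1$ if it is short. By choosing the weight of its own edge, a long domino can now occupy any two cells of its row at distance $\Delta$. A short domino can occupy any two consecutive cells of its row.

If $\delta=2$ and a domino lies in a component $C_4$, then the opposite edge has the same property, in the same row. Withdraw it as a further domino of the same kind. Each row now has between $2S$ and $4S$ long dominoes.

Condition $(*)$ could fail only for a one-leaf star all of whose free edges go to a single domino. This forces a component $C_4$ with $\delta=2$, which we have just treated, or a component $K_4$ with $\delta=3$, which contains no seed. So $(*)$ holds. A minimal vertex meets at most one of the edges just modified. If it is not in a domino, its position therefore stays well inside its range, and within $\beta m/20+O(\delta)$ of a multiple of $b$.

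\paragraph{Step C-2: balancing the rows.}
Call a piece \emph{exceptional} if it contains a non-minimal vertex. Restrict its parameter to an interval of $\Omega(S)$ values for which, whatever the shifts, its non-giant vertices stay at distance at least $2n^{1-\eps/4}$ from all multiples of $K$. This is possible because shifts move such a vertex by at most $n^{\eps/2}\rho b$. The row of every vertex, if it has one, is now determined, and each row has $n/\delta+O(n^{1-\eps})$ vertices.

Recall that $n\le(K-1)\delta$. For $\delta\ge3$, at most $n^{1-\eps+o(1)}$ moves leave at most $K-1$ vertices in each row. For $\delta=2$ we may overshoot by one, but we can still leave at most $K$ vertices in row $0$ and at most $K-1$ in row $1$. In either case,
\begin{equation}\label{eq:rows}
\text{every row has fewer vertices than cells.}
\end{equation}
Now choose the shifts by Lemma~\ref{lem:shift}, whose proof is unaffected by the modifications made so far.

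\paragraph{Step C-3: placing the other pieces.}
Classify the pieces that are neither exceptional nor dominoes by their shape, the value $a_u$ at the center, and the total contribution of free edges and shifts at each vertex. There are at most $(O(\delta^2\rho b))^8\le n^{0.1}$ classes. Divide each class into bundles of $m$ pieces, and declare the at most $n^{0.2}$ pieces left over exceptional too.

There are $O(n^{1-\eps})=o(S)$ exceptional vertices. Place their pieces greedily so that these vertices are at pairwise distance at least $10b$, and the non-giants are at distance at least $2n^{1-\eps/4}$ from multiples of $K$. Forbid every slot $j$ for which $jb$ is within $3b$ of an exceptional vertex or within $n^{1-\eps/4}$ of an end of a row. This forbids $o(\beta S)$ slots.

Withdrawing the dominoes reduced the load in every row by at least $2\beta K$, while the moves changed it by $o(\beta K)$. So the bundles have load at most $(1-\beta)K\le(1-\beta/2)mS$. Choose their parameters by Lemma~\ref{lem:pack}.

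Next we separate the members of each bundle, using the pattern familiar from magic rectangles. Index them by $i\in[-k,k]$. Add $i,-i,i,\dots$ alternately to the edge weights of the $i$-th piece, with one exception. The last edge of a star with an even number of leaves receives instead
\[i'=i+k\ \text{ if }i\le0,\qquad i'=i-k-1\ \text{ if }i>0 .\]
Both $i'$ and $i+i'$ run through $[-k,k]$. Thus corresponding vertices of the bundle occupy a run of $m$ consecutive cells. The weights stay in $[0,K]$, and no vertex outside the bundle moves. Since $(b-m)/2=(1+o(1))\beta m/8$, each run lies inside the interval of length $b$ belonging to its slot, at distance $\Omega(\beta m)$ from its ends.

\paragraph{Step C-4: filling a row.}
The occupied cells of a row form at most $2S$ \emph{obstacles} of odd length, namely runs and single exceptional vertices. Each obstacle lies well inside an interval of length $b$, and these intervals are disjoint. Within such an interval, a long domino can be placed around the obstacle so that an even number of empty cells separates its left cell from the obstacle. The corresponding number on the right is then even too, since $\Delta$ is even.

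Scan the obstacles from left to right. Whenever the gap of empty cells just before an obstacle has odd length, surround the obstacle by a long domino in this way. Afterwards every gap except possibly the last has even length. The last gap has length $\Omega(n^{1-\eps/4})$, which is much larger than $S+b$.

If an odd number of long dominoes is unused, choose a cell about $2b$ into the last gap, with an odd gap before it. Leave this cell permanently empty and surround it as a further obstacle. Then place the unused long dominoes at the start of the last gap, in groups of even size $j\le\Delta$. A group occupies $[z,z+j)\cup[z+\Delta,z+\Delta+j)$, where $z$ is the first cell of the current last gap. Every gap except possibly the last is still even.

We gave up at most one cell. By~\eqref{eq:rows}, the gaps contain at least twice as many cells as the row has short dominoes. At most one gap is odd, so all short dominoes fit. All positions are now distinct.

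\subsection{Proof of Theorem~\ref{thm:main}}
For $\delta=1$ use Nierhoff's bound $s(G)\le n-1$. For $2\le\delta<L^{C_0}$, add $1$ to the weights constructed in this section. For $\delta\ge L^{C_0}$ apply Theorem~\ref{thm:large}.\qed

\section{Conclusion}
The bound $s(G)\le\lceil n/\delta\rceil+2$ holds with at most finitely many exceptions and is attained infinitely often. Our proof needs $n$ to be large, and we do not know whether there are any exceptions at all. We did not optimize $C_0$ or the exponents $0.499$ and $0.001$. It would be interesting to know how far the formula in Theorem~\ref{thm:exact} extends. It fails for $d=2$ and for $d=n/2$, by the examples following Theorem~\ref{thm:main}.

\end{document}
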